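# Recoil-Driven Chiral Superradiance of a Spin-1 Condensate: Exact Results at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-1 condensate in a ring cavity was recently predicted to emit into only one of two equivalent directions. The evidence was numerical and covered a narrow range of pump strengths, and the selection was attributed to collisions. We prove that photon recoil alone selects a direction in the mean-field ground state, keeping all momentum modes. Without direct scattering between the cavity modes, every superradiant ground state has one exactly dark mode, at every coupling. This holds for the ideal gas in any trap, and for the uniform gas with any spin-independent repulsion at two-photon detunings of at least $4/3$ recoil energies. It survives weak spin-dependent repulsion. We give explicit bounds on the intermode scattering that the chiral phase tolerates, and find its asymptotically exact upper boundary. For strong spin-dependent collisions, we derive the onset criterion and the tricritical point in closed form.

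## I. Introduction

Atoms that couple collectively to a resonator can order together with its light field. This superradiant transition [1] has been observed in scalar and spinor condensates [2,3]. In a ring cavity, two degenerate running waves are available, and they can produce supersolid order and dynamical spin-orbit coupling [4,5].

You *et al.* [6] recently asked whether the atoms can choose just one of these waves. They coupled a spin-1 condensate to the two modes through equivalent Raman channels and found a chiral superradiant (CSR) phase by imaginary-time evolution. Along their main parameter cut it occupies $5.37<\hbar\Omega_0/E_L<5.54$, after which a symmetric plane-wave phase takes over. They explained the selection qualitatively by a collisional term proportional to $3g_b-g_a$ in a single-recoil model. This leaves open whether the chiral state is a global minimum, whether it needs collisions, and what limits its range.

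Related models do not answer these questions. Motionless multilevel atoms have single-mode superradiant phases [7,8], and unequal transfer of orbital angular momentum also favors one mode [9]. In those cases an asymmetry between the channels picks the winner. For a scalar gas in two equivalent crossed cavities, higher momentum states favor equal intensities [10]. Recoil is known to magnetize condensates dressed by fixed Raman beams, but that magnetization vanishes at strong coupling [11–13].

Here we show that recoil gives complete channel selection when the Raman fields are self-consistent. Our proofs use the model of Ref. [6] with its standing-wave pump, and compare the chiral state with all competitors, including stripe states. The chiral range becomes unbounded as the scattering between the two cavity modes tends to zero.

Section II defines the energy functional. Section III states the results and compares them with Ref. [6], and Sec. IV concludes. The proofs are in Appendices A–D.

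## II. Model

We set $\hbar=k_L=E_L=1$, where $k_L$ is the optical wave number and $E_L$ the recoil energy. The cavity axis is $x$ and the pump profile is $f=\cos y$. The Zeeman components $\psi_m$, $m=0,\pm$, have densities $n_m$, with $n=\sum_m n_m$ and $S_z=n_+-n_-$. We normalize $\langle n\rangle=1$. Brackets denote the integral for a trapped gas and the spatial average for a uniform gas.

The mean-field energy per atom of the Hamiltonian in Ref. [6] is

$$
\begin{aligned}
e={}&\Big\langle \sum_m|\nabla\psi_m|^2+Vn+\delta n_0+\frac{G_s}{2}n^2+\frac{G_a}{2}S_z^2+\frac{G_b}{2}n_0^2\Big\rangle\\
&+\frac{|\eta_+|^2+|\eta_-|^2+2u\,\mathrm{Re}(\eta_+^*\eta_-\mathcal G)}{\Lambda}-2\,\mathrm{Re}\sum_{\nu=\pm}\eta_\nu^*\Xi_\nu .
\end{aligned}\tag{1}
$$

Here $\eta_\pm=-\Omega_0\alpha_\pm$ are the rescaled cavity amplitudes. With $\varphi_\pm=e^{\pm ix}\psi_\pm$ and $\varphi_0=\psi_0$, the overlaps are $\Xi_\nu=\langle f\varphi_\nu^*\varphi_0\rangle$ and $\mathcal G=\langle\varphi_+^*\varphi_-\rangle$. The potential $V$ includes the pump lattice $U_yf^2$. The collision strengths $G_j$ equal $g_j$ times the atom number $N$ in a trap, and $g_j$ times the mean density in the uniform gas.

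The optical parameters are

$$
\Lambda=\frac{N\Omega_0^2}{\widetilde\Delta_c}>0,\qquad u=\frac{NU_0}{\widetilde\Delta_c},\qquad |u|<2 ,\tag{2}
$$

where $\Omega_0$ is the Raman coupling, $U_0$ the light shift per photon, and $\widetilde\Delta_c=\Delta_c+NU_0$ the shifted cavity detuning. Thus $u$ measures direct scattering between the modes. We neglect cavity loss, since $\kappa/\widetilde\Delta_c\approx3\times10^{-4}$ in Ref. [6].

A ground state is a global minimizer of Eq. (1) at fixed total atom number. Its fields satisfy

$$
\eta_++u\mathcal G\eta_-=\Lambda\Xi_+,\qquad \eta_-+u\mathcal G^*\eta_+=\Lambda\Xi_- .\tag{3}
$$

A state is *superradiant* if $(\eta_+,\eta_-)\ne0$. Above a finite threshold $\Lambda_c$, the minimum of $e$ lies strictly below the energy of every state without light. A superradiant state is *fully chiral* if $\eta_-=0$ and $\psi_-\equiv0$, or $\eta_+=0$ and $\psi_+\equiv0$. The order parameter $\chi_c=(|\eta_-|^2-|\eta_+|^2)/(|\eta_-|^2+|\eta_+|^2)$ then equals $\pm1$ exactly. Channel exchange combined with complex conjugation preserves $e$, so the two signs are degenerate for any $V$.

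We consider two geometries. In a *trap*, $V$ is smooth and tends to infinity at large distance. In the *uniform gas*, $V=U_yf^2$ and the fields are periodic in $z$ and over any whole number of wavelengths in $y$. Along $x$ they are arbitrary sums

$$
\varphi_m=\sum_p e^{ipx}\varphi_{m,p}(y,z),\qquad p\in\mathbb R ,\tag{4}
$$

which include periodic and quasiperiodic stripes. We call each term a *sector*.

## III. Results and Discussion

The mechanism can be seen in a single sector. Let $\rho_m$ be its population fractions and put $\rho=\rho_++\rho_-$. The kinetic energy along the cavity axis is

$$
(p-1)^2\rho_++p^2\rho_0+(p+1)^2\rho_-=(p-\rho_++\rho_-)^2+\rho_0\rho+4\rho_+\rho_- .\tag{5}
$$

Without this energy, and for $u=G_a=0$, the pairs $(\varphi_+,\varphi_-)$ and $(\eta_+,\eta_-)$ could be rotated together at no cost. All values of $\chi_c$ would be degenerate. The term $4\rho_+\rho_-$, familiar from spin-orbit-coupled gases [11–13], lifts this degeneracy. Fixed Raman beams oppose it with a strength that grows with the coupling. Cavity fields instead follow the atoms, so recoil can decide the outcome at any $\Lambda$.

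**Theorem 1.** *Let $G_s=G_a=G_b=0$.*

*(a) In any trap, for $u=0$ and any $\delta$ and $\Lambda$, every superradiant ground state is fully chiral. For each $\Lambda>\Lambda_c$, this remains true for sufficiently small $|u|$ and $G_s,G_a,G_b\ge0$.*

*(b) In the uniform gas with $\delta\ge1/4$, every superradiant ground state is fully chiral if*

$$|u|(\Lambda+1)<4.\tag{6}$$

The proof is in Appendix A. Collisions are therefore unnecessary for chirality.

For a numerical example, take the uniform gas with $U_y=G_a=0$ and put $\omega=2+\delta$. The trial state $\psi_+=\sqrt{1-b}$, $\psi_0=\sqrt{2b}\,e^{ix}\cos y$ changes the energy by $(\omega-\Lambda/2)b+O(b^2)$. Hence $\Lambda_c\le2\omega$. With the values $\delta=1.6$, $U_0=-1$ and $\widetilde\Delta_c=3N$ quoted in Ref. [6], the collisionless gas is fully chiral at least for $4.65<\Omega_0<5.74$.

Repulsion makes the problem harder. The standing wave modulates the density, and a superposition of sectors could reduce the cost of that modulation. Our main result excludes this at any repulsion strength.

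**Theorem 2.** *Consider the uniform gas with any $G_s\ge0$, $U_y\le0$ and $\delta\ge4/3$, and with $G_a=G_b=0$.*

*(a) Every superradiant ground state is fully chiral if*

$$|u|(\Lambda+1)\le1.\tag{7}$$

*For $u=0$, this covers all couplings.*

*(b) For each $\Lambda>\Lambda_c$ satisfying Eq. (7), the conclusion remains true for sufficiently small $G_a,G_b\ge0$.*

*(c) Let $u=-\ell/\Lambda$, with $\ell>0$, $G_s$, $U_y$ and $\delta$ fixed and $\Lambda$ sufficiently large. If $\ell<4$, every ground state is fully chiral. If $\ell>4$, no ground state has a dark mode.*

The proof is in Appendices B and C. Part (b) includes $G_a>0$, for which the normal state is unmagnetized and collisions oppose the selection. Part (c) concerns $U_0<0$, the sign used in Ref. [6]. In physical units, it places the end of the CSR phase at

$$
\frac{N^2|U_0|\,\Omega_0^2}{\widetilde\Delta_c^{\,2}}\to\frac{4E_L}{\hbar}\qquad (u\to0^-),\tag{8}
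$$

whatever the value of $g_s$. In this regime it is intermode scattering that restores two-mode emission. Increasing the cavity detuning therefore widens the chiral phase without limit: the ratio of its upper and lower values of $\Omega_0$ grows as $|u|^{-1/2}$.

We next turn to strong spin-dependent collisions, for which light can appear continuously from the unmagnetized state, as in Ref. [6]. Take the uniform gas with $U_y=0$ and $\delta,G_s,G_a>0$. Put $b_\pm=|\eta_\pm|^2/4\omega^2$ and $b=b_++b_-$. Fourth-order perturbation theory with all momentum modes (Appendix D) gives

$$
e=\frac{G_s}{2}+\Big(\frac{4\omega^2}{\Lambda}-\omega\Big)b+\mathcal A\,b^2+\mathcal B\,b_+b_-+O(b^3).\tag{9}
$$

At the instability $\Lambda=4\omega$, and with $\tau=1-u/2$, the coefficients are

$$
\mathcal A=\frac32(\omega-1)+\frac{3G_b}{4}-\frac{\omega^2}{2G_a}-\frac{\omega^2}{8+4G_a}-\frac{(2+\omega)^2}{8+4G_s},\tag{10}
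$$

$$
\begin{aligned}
\mathcal B={}&8+(2\tau+1)\omega-\frac{4\tau^2+1}{8}\,\omega^2+\frac{3G_b}{2}+\frac{2\omega^2}{G_a}+\frac{\omega^2}{2+G_a}\\
&-\frac{(2+\tau\omega)^2}{2+G_s}-\frac{(4+\omega)^2}{8+2G_s}.
\end{aligned}\tag{11}
$$

There are three cases:

- If $\mathcal A>0$ and $\mathcal B>0$, a chiral branch emerges continuously. Its second mode is dark by momentum conservation, although both $m=\pm$ states are occupied.
- If $\mathcal B<0<4\mathcal A+\mathcal B$, a two-mode stripe branch emerges instead.
- If $\min(\mathcal A,\mathcal A+\mathcal B/4)<0$, the transition is first order and occurs below $\Lambda=4\omega$.

The tricritical point of the chiral branch is $\mathcal A=0$.

For $\delta=1.6$, the instability lies at $\Omega_0=6.57$ if $\widetilde\Delta_c=3N$. It lies at $5.37$, the numerical value of Ref. [6], if the quoted $3N$ is read as the bare detuning $\Delta_c$. That reading gives $u=-1/2$, for which Eq. (6) yields no window above $2\omega$. To cover both readings in Eq. (11), we take $1\le\tau\le5/4$.

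The first three terms of $\mathcal B$ then sum to more than $8.8$, and the last two sum to more than $-72/G_s$. Since $2\omega^2=25.92$,

$$
\mathcal B>8.8+\tfrac32G_b\qquad\text{whenever } G_s\ge3G_a .\tag{12}
$$

Reference [6] has $G_s\approx10G_a$. A continuous onset is then chiral at every density for all $G_b\ge0$, and also for moderately negative $G_b$. The qualitative potential of Ref. [6] corresponds to $\mathcal B=3G_b-G_a-4\omega$, which has the opposite sign at $G_b=0$.

For the scattering lengths $a_a=a_b=10a_B$ and $a_s=100.4a_B$, Eq. (10) puts the tricritical point at $G_a\approx1.68$. A density of $10^{14}\,\mathrm{cm^{-3}}$ at wavelength $803.2$ nm gives only $G_a\approx0.02$. At such densities the equilibrium transition of the uniform gas is first order.

## IV. Conclusion

We have proved that chiral superradiance is a global mean-field ground-state phase of the untruncated spin-1 ring-cavity model, with one mode exactly dark. Recoil suffices to produce it. In the uniform gas it withstands any density repulsion, and it extends over an arbitrarily wide range of couplings when intermode scattering is weak.

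These results have limits. In a trap, full chirality is proved only for weak collisions. The small neighborhoods in Theorems 1(a) and 2(b) are not quantified. For strong spin-dependent collisions, Eq. (9) is a local expansion, so it does not locate the first-order boundaries with the plane-wave phases of Ref. [6]. Dynamics under cavity loss is not addressed.

## Appendix A: Collisionless gas

*Proof of Theorem 1(a).* Let $h=-\nabla^2+V$. Eliminating the fields gives

$$
e=\sum_m\langle\psi_m|h|\psi_m\rangle+\delta\langle n_0\rangle-\Lambda\big(|\Xi_+|^2+|\Xi_-|^2\big).\tag{A1}
$$

Minimizers exist because $h$ has compact resolvent. Suppose that a superradiant minimizer has both $\psi_\pm\neq0$. Rescale these two components at fixed $\rho=\langle n_++n_-\rangle$. The energy is affine in $\langle n_+\rangle$ and minimal at an interior point, so it is constant.

Both endpoints are therefore ground states with the same $\psi_0$. The endpoint containing only $\psi_\nu$ and $\psi_0$ obeys

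$$
(h-\mu_\nu)\psi_\nu=\eta_\nu^*fe^{-i\nu x}\psi_0,\qquad (h+\delta-\mu_\nu)\psi_0=\eta_\nu fe^{i\nu x}\psi_\nu ,\tag{A2}
$$

with $\eta_\nu=\Lambda\Xi_\nu$. Pairing the first equation with $\psi_\nu$ gives $\mu_\nu\rho=e-\langle\psi_0|h+\delta|\psi_0\rangle$, so $\mu_+=\mu_-=\mu$. Pairing the second with $\psi_0$ gives $|\eta_+|=|\eta_-|$. These are nonzero because the original state is superradiant.

The second equation also shows that $F=\eta_\nu e^{i\nu x}\psi_\nu$ is independent of $\nu$. The first then reads

$$
\big[(-i\partial_x-\nu)^2-\nabla_\perp^2+V-\mu\big]F=|\eta_+|^2f\psi_0
$$

for both signs of $\nu$. Subtraction gives $\partial_xF=0$, which is impossible for a nonzero square-integrable function. Thus one of $\psi_\pm$ vanishes, and so does its cavity field.

For the stability claim, take ground states along any sequence $(u,G_s,G_a,G_b)\to0$. They are bounded in the energy norm, so a subsequence converges in $L^2$ to an unperturbed ground state. The fields and chemical potentials converge too. The limit is superradiant, say with $\psi_-=0$. For this limit define

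$$L=h-\mu-\Lambda\,|fe^{ix}\psi_0\rangle\langle fe^{ix}\psi_0| .$$

Moving a population $\epsilon$ from $\psi_+$ to an eigenfunction of $L$ changes Eq. (A1) by exactly $\epsilon$ times the eigenvalue. A negative eigenvalue would contradict minimality, and a zero eigenvalue would contradict the result just proved. The spectrum is discrete, so $\langle\psi|L|\psi\rangle\ge c\|\psi\|_{H^1}^2$ for some $c>0$.

Now pair the perturbed equation for $\psi_-$ with $\psi_-$, and eliminate $\eta_-$ using Eq. (3). Since $|\mathcal G|,|\Xi_-|\le\|\psi_-\|_2$ and $H^1\subset L^4$, this gives $\langle\psi_-|L|\psi_-\rangle=o(1)\|\psi_-\|_{H^1}^2$. Hence $\psi_-=0$ and $\eta_-=0$ far enough along the subsequence. ∎

*Proof of Theorem 1(b).* At fixed fields, $e$ is a weighted mean of sector energies. Each occupied sector of a ground state is therefore, after normalization, a ground state with the same fields. In such a sector, eliminating the fields gives the optical energy

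$$
-\Lambda\,\frac{|\Xi_+|^2+|\Xi_-|^2-2u\,\mathrm{Re}(\Xi_+^*\mathcal G\,\Xi_-)}{1-u^2|\mathcal G|^2}
\ge-\Lambda\sum_\nu|\Xi_\nu|^2-\frac{2|u|\Lambda\rho_0\rho_+\rho_-}{1-|u|\rho/2}.
$$

We used $|\Xi_\nu|^2\le\rho_0\rho_\nu$ and $|\mathcal G|^2\le\rho_+\rho_-\le\rho^2/4$.

Suppose $\rho_+\rho_->0$. For each $\nu$, form a trial state by putting the whole population $\rho$ into the profile $\varphi_\nu$ and optimizing $p$. Let $e'$ be the mean of the two trial energies, with weights $\rho_\nu/\rho$. Equation (5) gives

$$
e-e'\ge\rho_+\rho_-\Big[4-\frac{2|u|\Lambda\rho_0}{1-|u|\rho/2}\Big].\tag{A3}
$$

The bracket is positive when $|u|(\Lambda\rho_0+\rho)<2$. This affine condition holds at $\rho_0=0$ and, by Eq. (6), at $\rho_0=1/2$. Thus $\rho_0\le1/2$ contradicts minimality.

For $\rho_0>1/2$, Eq. (6) shows that the bracket exceeds $4-8\rho_0$. Exchanging the two occupied components of each trial state, with $p$ optimized again, lowers $e'$ by $\delta(2\rho_0-1)$. The total gain exceeds $(2\rho_0-1)(\delta-4\rho_+\rho_-)\ge0$, because $4\rho_+\rho_-\le\rho^2<1/4$. This is again a contradiction.

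Every sector therefore has $\rho_+\rho_-=0$. By Eq. (3), a sector with $\rho_\nu=0$ forces $\eta_\nu=0$. In a superradiant state, all sectors must then lack the same component. ∎

## Appendix B: Single-channel reference state

Assume the hypotheses of Theorem 2 and fix $\eta>0$. Minimize $e$ over states with $(\eta_+,\eta_-)=(\eta,0)$ and

$$(\varphi_+,\varphi_0,\varphi_-)=e^{iqx}\big(R(y),Z(y),0\big).$$

Here $R$ and $Z$ are real and even, $R$ is $\pi$-periodic, and $Z$ is $\pi$-antiperiodic. This is a coercive problem on $I=[0,\pi/2]$ with $Z(\pi/2)=0$. It has a minimizer $\Phi=(R,Z)$ with $R,Z\ge0$ on $I$ and $q=\langle R^2\rangle$.

Exchanging $R$ and $Z$ wherever $Z>R$ changes only the term $\delta\rho_0+\rho_0(1-\rho_0)$, which increases strictly with $\rho_0$. Hence $Z\le R$.

Put $n_*=R^2+Z^2$ and $W=U_yf^2+G_sn_*$. The Euler–Lagrange equation is $H_q\Phi=\mu\Phi$, where

$$
H_p=-\nabla_\perp^2+W+\begin{pmatrix}(1-p)^2&-\eta f\\-\eta f&p^2+\delta\end{pmatrix}.\tag{B1}
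$$

The energy of this state is $e_*=\eta^2/\Lambda+\mu-G_s\langle n_*^2\rangle/2$.

In the basis $v_\pm=(R\pm Z)/\sqrt2$, the off-diagonal element of $H_q$ is $-w/2$, with $w=\delta+2q-1>0$. The strong maximum principle gives $v_\pm>0$, that is, $|Z|<R$. Applied to the equation for $Z$, together with Hopf's lemma, it gives $Z>0$ on $[0,\pi/2)$ and $Z'(\pi/2)<0$. In particular, $1/2<q<1$.

**Lemma 1.** *For $0\le y\le y'\le\pi/2$, we have $n_*(y')<2R(y)^2$.*

*Proof.* Write $\Phi=a\,\mathbf e_\theta$, with $\mathbf e_\theta=(\cos\theta,\sin\theta)$ and $0\le\theta<\pi/4$. The quantity $J=a^2\theta'$ satisfies

$$
J'=a^2\big[\tfrac w2\sin2\theta-\eta f\cos2\theta\big],\qquad J(0)=0,\quad J(\pi/2)<0 .
$$

Suppose $J>0$ on some maximal interval. The bracket is nonnegative at its left end and strictly increasing inside it, so $J$ cannot return to zero. This contradiction shows that $\theta'\le0$.

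If $a(y')\le a(y)$, the claim follows from $a^2<2R^2$. Otherwise let $y_2>y$ maximize $a$ on $[y,\pi/2]$, and let the subscript 2 denote values there. Then $a_2'=0$ and $a_2''\le0$. By symmetry this also holds when $y_2=\pi/2$.

Write the Euler–Lagrange equation as $\Phi''=\mathsf M(y)\Phi$. Then

$$\mathbf e_{\theta_2}\cdot\mathsf M_2\,\mathbf e_{\theta_2}=a_2''/a_2-\theta_2'^2\le0 .$$

Let $\mathbf e_{\theta_*}$ be the lower eigenvector of $\mathsf M_2$, with $\tan2\theta_*=2\eta f_2/w$ and $0\le\theta_*<\pi/4$. Put $\phi=\min(\theta_2,\theta_*)$. We claim that

$$\mathbf e_\phi\cdot\mathsf M_2\,\mathbf e_\theta\le0\qquad(\theta_2\le\theta\le\pi/4).\tag{B2}$$

For $\phi=\theta_*$, this holds because the lower eigenvalue is nonpositive. For $\phi=\theta_2<\theta_*$, expand $\mathbf e_\theta$ in $\mathbf e_{\theta_2}$ and $\mathbf e_{\theta_2+\pi/2}$. Both coefficients are nonnegative, and the off-diagonal element $\frac w2\sin2\theta_2-\eta f_2\cos2\theta_2$ is negative.

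Let $y_0\le y$ be the smallest point of $I$ such that $a\le a_2$ on $[y_0,y_2]$. On this interval $W\le W_2$, $f\ge f_2$ and $\theta\ge\theta_2$. The projection $g=\mathbf e_\phi\cdot\Phi$ therefore obeys

$$
g''=\mathbf e_\phi\cdot\mathsf M_2\Phi+(W-W_2)g-\eta(f-f_2)\,\mathbf e_\phi\cdot\sigma_x\Phi\le0 .
$$

Also $g_2'=-a_2\theta_2'\sin(\theta_2-\phi)\ge0$, so $g$ is nondecreasing on the interval.

If $y_0=0$, then $g'(0)=0$ makes $g=a\cos(\theta-\phi)$ constant. This gives $a(y)\ge a_2$, a contradiction. Hence $y_0>0$ and $a(y_0)=a_2$. The function $R=g/(\cos\phi+\sin\phi\tan\theta)$ is nondecreasing on $[y_0,y_2]$, so

$$R(y)\ge R(y_0)>a_2/\sqrt2\ge a(y')/\sqrt2 .\qquad∎$$

**Lemma 2.** *$H_p\ge\mu$ for every real $p$.*

*Proof.* The lowest eigenvalue $\varepsilon(p)$ of $H_p$ diverges as $|p|\to\infty$. Let $p$ minimize it, and let $\Psi=(\tilde R,\tilde Z)$ be a normalized eigenfunction. Minimizing over $p$ at fixed $\Psi$ gives $p=\langle|\tilde R|^2\rangle\in[0,1]$.

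In the $v_\pm$ basis, $H_p$ has the negative off-diagonal element $-(\delta+2p-1)/2$. Its heat kernel is therefore positive, so its ground state is unique and positive (Perron–Frobenius [14]). Thus $\Psi$ has the symmetries of $\Phi$, and $|\tilde Z|<\tilde R$. It follows that $1/2<p\le1$ and that averages may be taken over $I$.

*Step 1: two lower bounds.* Put $Q=\langle\Psi|H_q-\mu|\Psi\rangle$, $\xi=\tilde R/R$, $\zeta=\tilde Z/Z$ and $\xi_\pm=\tilde v_\pm/v_\pm$. Integration by parts in the two bases gives

$$
\begin{aligned}
Q&=\big\langle v_+^2\xi_+'^2+v_-^2\xi_-'^2+\tfrac w2v_+v_-(\xi_+-\xi_-)^2\big\rangle\ge\Big\langle\frac{wR^2(\tilde Z-\xi Z)^2}{R^2-Z^2}\Big\rangle,\\
Q&=\big\langle R^2\xi'^2+Z^2\zeta'^2+\eta fRZ(\xi-\zeta)^2\big\rangle\ge\langle R^2\xi'^2\rangle .
\end{aligned}\tag{B3}
$$

Let $c=\xi(0)$ and $A(y)=\max_{[y,\pi/2]}n_*$. By Lemma 1, $n_*\le A\le2R^2$. For every $l\le\pi/2$, Wirtinger's inequality gives $\int_0^l\xi'^2\ge\int_0^l(\xi-c)^2$. The nonincreasing weight $A$ is a positive superposition of indicator functions of such intervals. Therefore

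$$Q\ge\tfrac12\langle A\xi'^2\rangle\ge\tfrac12\langle n_*(\xi-c)^2\rangle .\tag{B4}$$

Put $r=(1-p)^2-(1-q)^2$ and $s=p^2-q^2$. Averaging the first line of Eq. (B3) with Eq. (B4) gives

$$
\varepsilon(p)-\mu\ge\Big\langle\frac{wR^2(\tilde Z-\xi Z)^2}{2(R^2-Z^2)}+rR^2\xi^2+s\tilde Z^2+\frac{n_*}{4}(\xi-c)^2\Big\rangle .\tag{B5}
$$

*Step 2: two algebraic inequalities.* Define

$$P_0=1+4r,\qquad P_1=1+2(r+s)=1+(2p-1)^2-(2q-1)^2 .$$

Both are positive because $1/2<q<1$, and $P_1-P_0=4(p-q)$. We claim that

$$(p+q)^2P_0<2w,\qquad (p+q)^2P_1<4w+8s.\tag{B6}$$

For the first inequality, $P_0\le3-2p$. The arithmetic–geometric mean inequality then gives

$$(p+q)^2P_0\le(1+2q/3)^3<4q+\tfrac23\le2w .$$

By convexity, the middle step need only be checked at $q=1/2$ and $q=1$. For the second inequality, $(p+q)^2\le4$ and

$$4w+8s-4P_1=4\delta-8(1-p)^2-8q(1-q)\ge4\delta-4>0 .$$

*Step 3: pointwise minimization.* Let $t=2Z^2/n_*\in[0,1)$. Since $w+2s>0$, the first three terms in Eq. (B5) have a minimum over $\tilde Z$. It equals $n_*U\xi^2$, where

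$$
1+4U=(1-t)P_0+tP_1-\frac{t(1-t)(P_1-P_0)^2(p+q)^2}{2wt+(4w+8s)(1-t)} .
$$

By Eq. (B6),

$$
1+4U\ge(1-t)P_0+tP_1-\frac{t(1-t)(P_1-P_0)^2}{tP_0+(1-t)P_1}=\Big[\frac{1-t}{P_0}+\frac t{P_1}\Big]^{-1}.
$$

Minimizing over $\xi$ now gives

$$
U\xi^2+\frac{(\xi-c)^2}{4}\ge\frac{c^2}{4}\Big[1-\frac1{1+4U}\Big]\ge\frac{c^2}{4}\Big[1-\frac{1-t}{P_0}-\frac t{P_1}\Big].
$$

Since $\langle n_*t\rangle=2-2q$, we conclude that

$$
\varepsilon(p)-\mu\ge\frac{c^2}{4}\Big[1-\frac{2q-1}{P_0}-\frac{2-2q}{P_1}\Big]=\frac{c^2(p-q)^2(2p+2q-3)^2}{P_0P_1}\ge0 .\qquad∎
$$

## Appendix C: Global channel selection

Take any superradiant state whose fields obey Eq. (3). By phase rotations and channel exchange, we may assume

$$(\eta_+,\eta_-)=\eta\big(\cos\tfrac\vartheta2,\sin\tfrac\vartheta2\big),\qquad \eta>0,\quad 0\le\vartheta\le\pi/2 .$$

Define the bright and dark components

$$\varphi_B=\cos\tfrac\vartheta2\,\varphi_++\sin\tfrac\vartheta2\,\varphi_-,\qquad \varphi_D=\cos\tfrac\vartheta2\,\varphi_--\sin\tfrac\vartheta2\,\varphi_+ .$$

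The Raman energy is $-2\eta X$, with $X=\mathrm{Re}\langle f\varphi_B^*\varphi_0\rangle$. Equation (3) gives

$$\Lambda X=\eta\,(1+u\sin\vartheta\,\mathrm{Re}\,\mathcal G)\ge\eta\,(1-|u|/2)>0.\tag{C1}$$

We compare this state with the reference state at the same $\eta$. The inequality $n^2\ge2nn_*-n_*^2$ replaces the interaction by the potential $G_sn_*$, which is independent of $x$. The sectors then decouple.

Consider one normalized sector, with bright and dark fractions $\rho_B$ and $\rho_D$. Its energy has three parts.

1. The longitudinal kinetic energy is at least $\rho_0\rho+4\rho_+\rho_-$, by Eq. (5).
2. The remaining energy of the pair $(\varphi_B,\varphi_0)$ is at least $\mu(\rho_B+\rho_0)-\rho_B\rho_0/(\rho_B+\rho_0)$. This is Lemma 2 at momentum $\rho_B/(\rho_B+\rho_0)$. The term is absent if $\rho_B+\rho_0=0$.
3. The remaining energy of $\varphi_D$ is at least $(\mu+\gamma)\rho_D$, where $\mu+\gamma$ is the lowest eigenvalue of $-\nabla_\perp^2+W$.

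The gap $\gamma$ is positive. Indeed, $-\nabla_\perp^2+W$ is a diagonal block of $H_1\ge\mu$, and $\eta f$ couples its ground state to the other block.

Put $Y=2\sqrt{\rho_+\rho_-}$ and $T=\rho_0\sqrt{\rho_D}$. Then

$$\rho_0\rho-\frac{\rho_B\rho_0}{\rho_B+\rho_0}=\frac{\rho_0^2\rho_D}{1-\rho_D}\ge T^2 .$$

Let an overbar denote the population-weighted mean over sectors. Since $|\mathcal G|\le\overline Y/2$, the three bounds add up to

$$
e-e_*\ge\overline{Y^2}+\overline{T^2}+\gamma\,\overline{\rho_D}-\frac{|u|\eta^2}{2\Lambda}\,\overline Y\sin\vartheta .\tag{C2}
$$

To control $\vartheta$, write $(\sqrt{\rho_+},\sqrt{\rho_-})=\sqrt\rho\,(\cos\frac\beta2,\sin\frac\beta2)$ in each sector. Then $Y=\rho\sin\beta$, and the triangle inequality gives $\rho_D\ge\rho\sin^2\frac{\vartheta-\beta}{2}$. Using $|\sin\vartheta-\sin\beta|\le2|\sin\frac{\vartheta-\beta}{2}|$, we find

$$\rho\sin\vartheta\le Y+2\sqrt{\rho_D}.\tag{C3}$$

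*Proof of Theorem 2(a).* The Cauchy–Schwarz inequality gives $X^2\le\overline{\rho_0\rho}$. Multiplying Eq. (C3) by $\rho_0$ and averaging yields

$$X^2\sin\vartheta\le\overline Y+2\overline T.\tag{C4}$$

Equation (7) implies $|u|\Lambda\le(1-|u|/2)^2$, so Eq. (C1) gives $|u|\eta^2/\Lambda\le X^2$. The last term of Eq. (C2) is therefore bounded in magnitude by

$$\tfrac12\overline Y\,(\overline Y+2\overline T)\le\tfrac56\big(\overline{Y^2}+\overline{T^2}\big).$$

Thus

$$e-e_*\ge\tfrac16\big(\overline{Y^2}+\overline{T^2}\big)+\gamma\,\overline{\rho_D}.\tag{C5}$$

The global minimum is consequently attained by a reference state or by a state without light. In any superradiant ground state, $Y=T=\rho_D=0$ in every sector. Equation (C4) then gives $\vartheta=0$, so $\eta_-=0$ and $\varphi_-=\varphi_D=0$. ∎

*Proof of Theorem 2(b).* The minimum energy $e_N$ without light is independent of $G_a,G_b\ge0$, and every state has $e\ge e_N-\eta$. For $\Lambda>\Lambda_c$ and small $G_a,G_b$, the infimum of $e$ lies below $e_N$ by a fixed amount. By Eq. (C1), near-minimizers therefore have $\eta$ in a fixed compact subset of $(0,\infty)$, and $X\ge X_0>0$.

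Include $G_a$ and $G_b$ in the reference problem. Its nonnegative minimizers are bounded in $H^1(I)$. As $G_a,G_b\to0$, they converge uniformly along subsequences to unperturbed minimizers. The strict inequalities $Z<R$ and Lemma 1 therefore persist, $R$ stays bounded, and $\gamma$ stays bounded away from zero.

The operator $H_p$ gains the term $\mathrm{diag}(G_aR^2,G_bZ^2)$. In the proof of Lemma 2, this replaces $w$ by $w+G_bZ^2-G_aR^2$. That proof uses $w$ only pointwise, and Eq. (B6) has a uniform margin, so Lemma 2 still holds.

Linearize the two new interactions using $S_z^2\ge2R^2S_z-R^4$ and $n_0^2\ge2Z^2n_0-Z^4$. Since $S_z=(n_++n_-)-2n_-$, the right side of Eq. (C5) acquires only the extra term $-2G_a\langle R^2n_-\rangle$. From $\varphi_-=\sin\frac\vartheta2\,\varphi_B+\cos\frac\vartheta2\,\varphi_D$ and Eq. (C4),

$$
\langle n_-\rangle\le\sin^2\vartheta+2\overline{\rho_D}\le5X_0^{-4}\big(\overline{Y^2}+\overline{T^2}\big)+2\overline{\rho_D}.
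$$

For small $G_a$, the extra term removes at most half of the right side of Eq. (C5). The conclusion follows as in part (a). ∎

*Proof of Theorem 2(c).* Trial profiles with $R=|Z|$, concentrated near the antinodes, give $e_*-\eta^2/\Lambda\le-\eta+o(\eta)$ as $\eta\to\infty$. The noninteracting part of this quantity is at least $U_y-\eta$. Hence $G_s\langle n_*^2\rangle=o(\eta)$ and $\mu=-\eta+o(\eta)$, so $\gamma\ge U_y-\mu\to\infty$.

Choosing $\eta=\Lambda/2$ shows that near-minimizers have $e\le-\Lambda/4+o(\Lambda)$. On the other hand,

$$e\ge U_y-\frac{\Lambda X^2}{1-|u|/2},\qquad X^2\le\overline\rho\,(1-\overline\rho).$$

It follows that $X$, $\overline\rho$ and $\eta/\Lambda$ all tend to $1/2$. Inserting the mean of Eq. (C3) into Eq. (C2) gives

$$
e-e_*\ge\overline Y^{\,2}+\gamma\,\overline{\rho_D}-\Big[\frac\ell4+o(1)\Big]\,\overline Y\Big(\overline Y+2\sqrt{\overline{\rho_D}}\Big).
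$$

For $\ell<4$ and large $\Lambda$, this is a positive definite quadratic form in $\overline Y$ and $\sqrt{\overline{\rho_D}}$. Both vanish in a ground state, and Eq. (C3) gives $\vartheta=0$. The state is fully chiral.

For $\ell>4$, suppose that a ground state has $\vartheta=0$. By Eq. (C2), the reference state is then also a ground state. Replace it by $\varphi_\pm=R/\sqrt2$, $\varphi_0=Z$ and $\eta_\pm=\eta/\sqrt2$, at $p=0$. The energy changes by

$$\rho^2-\frac{|u|\eta^2\rho}{2\Lambda}\ \longrightarrow\ \frac14-\frac{\ell}{16}<0,$$

which is a contradiction. ∎

## Appendix D: Expansion at the onset

We expand about $\psi_\pm=1/\sqrt2$, with real fields $\eta_\nu=2\omega\sqrt{b_\nu}$. To the required order,

$$
\psi_\nu=\frac{e^{ik_\nu x}}{\sqrt2}(1+\sigma_\nu),\qquad \psi_0=\sqrt2\cos y\sum_\nu\sqrt{b_\nu}\,e^{i(\nu+k_\nu)x},\tag{D1}
$$

where $k_\nu$ and the arbitrary complex functions $\sigma_\nu$ are $O(b)$. This $\psi_0$ minimizes the quadratic energy, whose value is $(4\omega^2/\Lambda-\omega)b$. Its higher corrections therefore do not contribute at order $b^2$. The $k_\nu$ also shift the stripe wave number away from 2, but this affects only higher orders.

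Define $P=\mathrm{Re}(\sigma_++\sigma_-)$, $M=\mathrm{Re}(\sigma_+-\sigma_-)$ and $\Theta=\mathrm{Im}(\sigma_+-\sigma_-)$. The fourth combination has no source and can be dropped. Normalization requires $\langle P\rangle=-b$, and

$$n_0=(1+\cos2y)\big(b+2\sqrt{b_+b_-}\cos2x\big).$$

At $\Lambda=4\omega$, the terms of order $b^2$ in Eq. (1) are

$$
\begin{aligned}
e_4={}&\sum_\nu\Big(\frac{k_\nu^2}{2}+2\nu k_\nu b_\nu\Big)+\frac14\big\langle|\nabla P|^2+|\nabla M|^2+|\nabla\Theta|^2\big\rangle\\
&+\Big\langle\frac{G_s}{2}(P+n_0)^2+\frac{G_b}{2}n_0^2-\omega Pn_0\Big\rangle\\
&+\Big\langle\frac{G_a}{2}M^2-\omega(b_+-b_-)(1+\cos2y)M\Big\rangle\\
&+\omega\sqrt{b_+b_-}\,\big\langle uP\cos2x+2(\tau+\cos2y)\,\Theta\sin2x\big\rangle .
\end{aligned}\tag{D2}
$$

This expression is diagonal in Fourier space, so each mode can be minimized separately.

- The momenta $k_\nu$ contribute $-2(b_+^2+b_-^2)$.
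- The uniform and $\cos2y$ parts of $M$ contribute $-\omega^2(b_+-b_-)^2\big[\frac1{2G_a}+\frac1{8+4G_a}\big]$.
- The two harmonics of $\Theta$ contribute $-\omega^2b_+b_-\big(\frac{\tau^2}{2}+\frac18\big)$.
- The uniform parts of $P$ and $n_0$ contribute $(\omega+G_b/2)b^2$.

It remains to treat the density harmonics. A harmonic of $n_0$ with squared wave number $K$ couples to $P$ with strength $\lambda\omega$, where $\lambda=\tau$ for $\cos2x$ and $\lambda=1$ otherwise. It contributes its mean square times

$$
C_K(\lambda)=\frac{G_b}{2}+\frac K4+\lambda\omega-\frac{(K+2\lambda\omega)^2}{4K+8G_s}.\tag{D3}
$$

The harmonics $\cos2y$, $\cos2x$ and $\cos2x\cos2y$ thus give

$$\tfrac12C_4(1)\,b^2+\big[2C_4(\tau)+C_8(1)\big]\,b_+b_- .$$

Adding all contributions, with $b_+^2+b_-^2=b^2-2b_+b_-$ and $(b_+-b_-)^2=b^2-4b_+b_-$, yields Eqs. (10) and (11).
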